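\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\newtheorem*{assC}{Assumption (C)}
\newtheorem*{assD}{Assumption (D)}
\newtheorem*{assCD}{Assumption (CD)}
\newtheorem*{assE}{Assumption (E)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\ii}{\mathrm{i}}
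\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the local law for slow correlation decay]{A Short Proof of the Local Law for Random Matrices with Slow Correlation Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local law, correlated random matrix, matrix Dyson equation, Wick polynomial}

\begin{document}
\begin{abstract}
Erd\H{o}s, Kr\"uger and Schr\"oder established optimal isotropic and averaged local laws for Hermitian random matrices with a bounded expectation and polynomially decaying correlations. We give a new proof that uses neither diagrams nor a stochastic flow. High powers of the error in the matrix Dyson equation are first rewritten algebraically in terms of Wick operators. The mixing assumption enters only afterwards, in a single estimate.
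\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{local law} states that the resolvent $G(z)=(H-z)^{-1}$ of a large $N\times N$ random matrix stays close to a deterministic matrix $M(z)$ as long as $\Im z$ is slightly larger than the eigenvalue spacing. It implies rigidity of the eigenvalues and delocalization of the eigenvectors, and it is the model dependent input in proofs of universality. For correlated entries $M$ solves the \emph{matrix Dyson equation} (MDE). Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK} analysed this equation and proved the local law for correlations that decay faster than any power. He, Knowles and Rosenthal \cite{HKR} treated independent entries with a general expectation. Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS} then allowed both a general expectation and a decay of fixed polynomial order. Their proof expands high moments of the error in the MDE completely and controls the result with two families of coloured and marked graphs.

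The simplest later proof known to us is the zigzag argument of Erd\H{o}s, Henheik and Riabov \cite{EHR}, which combines a global law, a characteristic flow and a Green function comparison. It also reaches edges and cusps, which we do not consider. It does not recover the theorems of \cite{EKS}, however: it replaces flatness by the stronger fullness condition, and it assumes that each entry is independent of all but $N^{1/2-\mu}$ others. The recent work \cite{EL} makes the same two assumptions.

In this paper we give a short proof of \cite[Theorems 2.1 and 2.2]{EKS} under the polynomial decay assumption (CD) for which they are stated. We also prove the extension to abstract cumulant and neighbourhood conditions given there, with one qualification. If the neighbourhoods are not the balls of a pseudometric, then we need a one-sided version of the neighbourhood condition, which the printed version does not imply. The argument in \cite{EKS} uses a one-sided bound as well; see Remark \ref{rem:compare}.

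We now describe the method. Let $X$ be a linear functional of the error matrix $D=1+(z-A+\cS[G])G$. For independent entries one applies a cumulant expansion \cite{KKP} to one factor of $\E|X|^p$ and closes the estimate by H\"older's inequality. These \emph{recursive moment estimates} were developed in \cite{HK,LS,HKR}; see also \cite{CES}. Under polynomial mixing the recursion does not close. A single expansion leaves a remainder that gains only a fixed power of $N$ and involves a higher moment of $X$. Many factors therefore have to be expanded, and in \cite{EKS} each expansion interacts with the neighbourhoods and remainders of the earlier ones.

We avoid this interaction by not taking any expectation until all factors have been expanded. Let $\cW_\alpha$ be the operator ``multiply by the entry $\alpha$ and subtract its cumulant expansion''. There is an exact identity
\[
 XF=\sum_\alpha\cW_\alpha(u_\alpha F)+\cT F ,
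\]
where $\cT F$ consists of the usual terms of a recursive moment estimate. Since it is an identity between functions, it can be applied again \emph{inside} $\cW_\alpha$. Moreover, $X$ is a quadratic polynomial in $G$, and a differentiated $X$ is small without any further expansion. Hence $|X|^p$ is a sum of terms $\cW_{\alpha_1}\cdots\cW_{\alpha_k}F$, and the sizes of all the functions $F$ follow from a power counting for the single operator $\cT$. A generating function then gives the expectation of each term. It shows that every $\alpha_j$ lies in a cumulant together with a distant variable, so that the mixing assumption applies directly.

Several ingredients are borrowed. The $\cW_\alpha$ are the raising operators of the classical Wick, or Appell, polynomials; in the Gaussian case $\sum_\alpha\cW_\alpha u_\alpha$ is the Skorokhod divergence. Lemma \ref{lem:wick} is a variant of the cumulant formula for Wick polynomials \cite{GS,LM}, and the connectivity argument in Lemma \ref{lem:sep} is in the spirit of \cite{LSh}. The cumulant norms, the choice of an empty ring among nested neighbourhoods, and the division into an error bound and a stability step come from \cite{EKS}. Differentiating the error as a polynomial in $G$ and iterating self-improving bounds follow \cite{LS,HKR}. The bootstrap in multiplicative steps is as in \cite{BKY,EKS}. The only results that we quote without proof are deterministic facts on the MDE from \cite{HRS,AEK}.

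The results are stated in Section \ref{sec:main}. Section \ref{sec:wick} contains two general lemmas on cumulants, Section \ref{sec:D} the bound on $D$, and Section \ref{sec:law} the proof of the local law.

\section{Main results}\label{sec:main}

Let $H=A+N^{-1/2}W$ be a real symmetric or complex Hermitian random matrix with $A=\E H$, and set $\cS[V]:=N^{-1}\E\, WVW$. For $\Im z>0$ the MDE
\begin{equation}\label{mde}
 1+(z-A+\cS[M])M=0,\qquad \Im M>0,
\end{equation}
has a unique solution \cite{HRS}. By \cite[Proposition 2.1]{AEK},
\begin{equation}\label{rep}
 M(z)=\int_{\mathbb R}\frac{\mathsf V(\mathrm dt)}{t-z}
\end{equation}
for a measure $\mathsf V$ with positive semidefinite values and $\mathsf V(\mathbb R)=1$, supported in $\{|t|\le\|A\|+2\|\cS\|^{1/2}\}$. We use \eqref{rep} to define $M$ everywhere off the support. We write $\nu:=N^{-1}\Tr\mathsf V$ and $d_z:=\dist(z,\supp\nu)$. The resolvent satisfies \eqref{mde} up to the error
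\begin{equation}\label{D}
 D:=1+(z-A+\cS[G])G=N^{-1/2}WG+\cS[G]G .
\end{equation}

\subsection{Notations and conventions}
Elements $\alpha=(a,b)$ of $I:=\{1,\dots,N\}^2$ are called \emph{labels}. We put $\alpha^t:=(b,a)$ and $\Delta^{\alpha}:=e_ae_b^*$. Bold Greek letters are tuples of labels. Joint cumulants are denoted by $\kappa$, are complex multilinear, and $\kappa(\alpha_1,\dots,\alpha_k):=\kappa(w_{\alpha_1},\dots,w_{\alpha_k})$. We write $\av P:=N^{-1}\Tr P$, $P_{xy}:=x^*Py$, $P_{ay}:=e_a^*Py$ and $\eta:=\Im z$. The letters $x,y,v$ denote deterministic unit vectors, and $B$ is a deterministic matrix with $\|B\|\le1$. Here $\|\cdot\|$ is the Euclidean or operator norm, while $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the unnormalized $\ell^2$ and maximum norms of the entries of an array.

An event holds \emph{with very high probability} if for every fixed $r$ its complement has probability $O(N^{-r})$. We write $X\prec Y$ if, for every fixed $\epsilon>0$, $|X|\le N^\epsilon Y$ with very high probability. Such bounds are uniform in deterministic parameters, such as $x,y,B,z$ and labels, so they hold simultaneously for $N^{O(1)}$ values of these. If $|X|\le N^{O(1)}$ and $X\prec\theta$ with a deterministic $\theta\ge N^{-O(1)}$, then $\|X\|_{L^r}\prec\theta$ for every fixed $r$. ``Bounded'' means bounded independently of $N$, and $N$ is always large. The exponent $C$ in expressions like $\Gamma^C$ is an absolute constant that may change from line to line.

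\subsection{Assumptions}
\begin{assA} The norm $\|A\|$ is bounded. \end{assA}
\begin{assB} For each $r$ the moments $\E|w_\alpha|^r$ are bounded uniformly in $\alpha$. \end{assB}

Let $d(\alpha,\beta):=\min\{|\alpha-\beta|,|\alpha^t-\beta|\}$, and let $\supp f$ be the set of labels on which a function $f$ of $W$ depends.

\begin{assCD}
There is $s>12$ such that for all $k\ge2$ and all functions $f_1,\dots,f_k$ of $W$,
\[
 |\kappa(f_1,\dots,f_k)|\le C_k\prod_{\{i,j\}\in T}\frac1{1+d(\supp f_i,\supp f_j)^s}\prod_i\|f_i\|_{L^k},
\]
where $T$ is a minimal spanning tree on $\{1,\dots,k\}$ for these distances.
\end{assCD}

This follows from Assumption (CD) of \cite{EKS} applied to the functions $f_i/\|f_i\|_{L^2}$. Under (CD) we set $\mu:=1/2-6/s$.

\begin{assE}[Flatness]
There are constants $c_E,C_E>0$ with $c_E\av P\le\cS[P]\le C_E\av P$ for all $P\ge0$.
\end{assE}

Under (E) the measure $\nu$ has a continuous density $\rho$; see Proposition \ref{prop:AEK}.

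\subsection{Local law}
We work in the spectral domains
\[
 \DD^\delta_{\rm out}:=\{z:\ \Im z\ge0,\ d_z\ge N^{-\delta}\},\qquad
 \DD^\delta_\gamma:=\{z:\ \Im z\ge N^{-1+\gamma},\ \rho(\Re z)+d_{\Re z}\ge N^{-\delta}\}.
\]
In both theorems $c>0$ is an absolute constant, and (CD) may be replaced by Assumptions (C) and (D) below.

\begin{theorem}[Local law outside of the spectrum]\label{thm:out}
Assume (A), (B) and (CD). Let $\epsilon>0$ and $\delta=c\min\{\epsilon,\mu\}$. For any $x,y,B$, with very high probability,
\[
 |(G-M)_{xy}|\le\frac{N^\epsilon}{(1+|z|)^2\sqrt N},\qquad
 |\av{B(G-M)}|\le\frac{N^\epsilon}{(1+|z|)^2N}\qquad\text{for all }z\in\DD^\delta_{\rm out},
\]
and every eigenvalue of $H$ is within distance $N^{-\delta}$ of $\supp\nu$.
\end{theorem}

\begin{theorem}[Local law in the bulk]\label{thm:bulk}
Assume (A), (B), (CD) and (E). Let $\epsilon,\gamma>0$ and $\delta=c\min\{\epsilon,\gamma,\mu\}$. For any $x,y,B$, with very high probability,
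\[
 |(G-M)_{xy}|\le\frac{N^\epsilon}{\sqrt{N\eta}},\qquad
 |\av{B(G-M)}|\le\frac{N^\epsilon}{N\eta}\qquad\text{for all }z\in\DD^\delta_\gamma .
\]
\end{theorem}

\subsection{General assumptions on the correlation decay}
The proofs use (CD) only through the next two conditions, which are derived from it in Appendix \ref{app}. We write $\kappa(xb,\beta):=\sum_ax_a\kappa(ab,\beta)$, and a dot marks the index of a vector.

\begin{assC}\leavevmode
\begin{enumerate}[(C1)]
\item For each $k\ge2$, the $I\times I$ matrix with entries $\sum_{\alpha_3,\dots,\alpha_k}|\kappa(\alpha_1,\dots,\alpha_k)|$ has operator norm $\prec1$.
\item The second cumulant splits as $\kappa_d+\kappa_c$ so that, uniformly in $x$, the $N\times N$ matrices with $(b,b')$ entries $\|\kappa_d(xb,\cdot\,b')\|$ and $\|\kappa_c(xb,b'\,\cdot)\|$ have operator norm $\prec1$.
\item The third cumulant splits as $\kappa_1+\kappa_2+\kappa_3$ so that the sum of $|\kappa_i(a_1b_1,a_2b_2,a_3b_3)|$ over all indices except $b_i$ and $a_{i+1}$ is a matrix with $\|\cdot\|_2\prec N$. Here $a_4:=a_1$.
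\end{enumerate}
\end{assC}

Given sets $\cN_n(\alpha)\subset I$, we call a sequence $\alpha_1,\dots,\alpha_q$ \emph{$L$-separated} if $\alpha_j\notin\cN_{2L}(\alpha_i)$ whenever $i<j$.

\begin{assD}
There is $\mu\in(0,1/2]$ such that for each fixed $n_0$ there are neighbourhoods $\alpha\in\cN_1(\alpha)\subset\dots\subset\cN_{2n_0}(\alpha)$ of size $O(N^{1/2-\mu})$ with the following property. Let $q,L\le n_0$, let $\alpha_1,\dots,\alpha_q$ be $L$-separated and let $n_1,\dots,n_q<L$. Then
\begin{equation}\label{mix}
 |\kappa(f,g_1,\dots,g_q)|\le C_{n_0}N^{-3q}\|f\|_{L^{q+1}}\prod_j\|g_j\|_{L^{q+1}}
\end{equation}
whenever $\supp g_j\subset\cN_{n_j}(\alpha_j)\setminus\bigcup_{i<j}\cN_{n_i+1}(\alpha_i)$ and $\supp f\subset I\setminus\bigcup_j\cN_{n_j+1}(\alpha_j)$.
\end{assD}

Since $w_{\alpha^t}=\overline{w_\alpha}$, we may add to each neighbourhood its transpose, and we always do so.

\begin{remark}[Comparison with \cite{EKS}]\label{rem:compare}
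Assumption (C) follows from Assumption (C), or (C)$'$ in the complex case, of \cite{EKS}. Assumption (D) of \cite{EKS}, with $L$ layers, imposes \eqref{mix} for arbitrary $\alpha_j$, but only for $g_j$ supported in $\cN_{n_j}(\alpha_j)\setminus\bigcup_{i\ne j}\cN_L(\alpha_i)$. Suppose that $\cN_n(\alpha)$ is the ball of radius $n$ for some pseudometric on $I$. Then $L$-separated labels have disjoint sets $\cN_L(\alpha_j)$, so their condition implies ours. This covers the non-Gaussian examples in \cite[Section 2.6]{EKS}, and Gaussian matrices do not need (D) by Remark \ref{rem:gauss}.

For arbitrarily overlapping neighbourhoods the implication fails, and in that case we do not prove the theorems under the printed condition. That condition does not suffice for the argument in \cite[Section 4.2]{EKS} either. There $\E fg_1\cdots g_k$ is bounded by $N^{-3\lceil k/2\rceil}$, although $g_j$ avoids only the neighbourhoods with $i<j$. To see the difference, let $(w_{ab})_{a\le b}$ be signs with density $1+N^{-3}\prod_{a\le b}w_{ab}$ relative to the uniform law, and let $\cN_n(\alpha)=\{\alpha,\alpha^t,(1,1)\}$. The printed condition holds, because for $q\ge2$ none of its functions depends on $w_{11}$. Now take $g_1=w_{11}$, let $g_2,\dots,g_k$ be further distinct entries with $a\le b$, and let $f$ be the product of the remaining ones. Then $\E fg_1\cdots g_k=N^{-3}$ for every $k$.
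\end{remark}

We record how (C1) and (C2) will be used. By (C1), for any arrays $P,Q,T$ and $k\ge2$,
\begin{equation}\label{CS}
 \sum_{\ba\in I^k}|\kappa(\ba)P_{\alpha_1}Q_{\alpha_2}T_\ba|\prec\|P\|_2\|Q\|_2\|T\|_\infty .
\end{equation}
By (C2), for every $x$ there are unit vectors $v_{bb'},v'_{bb'}$ and matrices $c,c'$ with non-negative entries, all deterministic, such that
\begin{equation}\label{rankone}
 \sum_{a,\beta}\overline{x_a}\,\kappa(ab,\beta)\Delta^\beta=\sum_{b'}\big(c_{bb'}\,v_{bb'}e_{b'}^*+c'_{bb'}\,e_{b'}(v'_{bb'})^*\big),\qquad\|c\|+\|c'\|\prec1 .
\end{equation}
Consequently, for all matrices $P$ and $Q$,
\begin{equation}\label{SPQ}
 (\cS[P]Q)_{xy}=\frac1N\sum_{b,b'}\big(c_{bb'}P_{b\,v_{bb'}}Q_{b'y}+c'_{bb'}P_{bb'}Q_{v'_{bb'}y}\big),\qquad\frac1N\sum_{b,b'}(c_{bb'}+c'_{bb'})\prec1 .
\end{equation}
For $Q=1$ the first part is at most $N^{-1}\|c\|\|P\|_2$ and the second at most $N^{-1}\sum c'_{bb'}|P_{bb'}|$. Since $\|c'\|_2\le\sqrt N\|c'\|$, we get
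\begin{equation}\label{Snorm}
 \|\cS[P]\|\prec\min\{\|P\|_\infty,N^{-1/2}\|P\|_2\}\le\|P\| .
\end{equation}

\section{Wick operators and cumulants}\label{sec:wick}

Throughout this section $R\ge2$ is a fixed integer, and the neighbourhoods are those for $n_0=3(R+2)$.

\subsection{Wick operators: Definition and expectation}
Put $h_\alpha:=(H-A)_\alpha=N^{-1/2}w_\alpha$. When differentiating, we regard the $N^2$ entries $h_\alpha$ as independent complex variables, and we substitute the random Hermitian matrix afterwards. This treats both symmetry classes at once. We write $\partial_\alpha=\partial/\partial h_\alpha$, $\partial_\bb=\prod_i\partial_{\beta_i}$ and $h_\bb=\prod_ih_{\beta_i}$. The truncated cumulant generating function and the \emph{Wick operators} are
\[
 K(t):=\sum_{n=2}^R\frac{N^{-n/2}}{n!}\sum_{\bb\in I^n}\kappa(\bb)t_\bb,\qquad
 \cW_\alpha:=h_\alpha-\sum_{n=1}^{R-1}\frac{N^{-(n+1)/2}}{n!}\sum_{\bb\in I^n}\kappa(\alpha,\bb)\partial_\bb .
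\]
They satisfy $\cW_\alpha e^{t\cdot h-K(t)}=\partial_{t_\alpha}e^{t\cdot h-K(t)}$. A differential operator is determined by its action on exponentials, so iterating this relation gives
\begin{equation}\label{gen}
 \cW_\ba:=\cW_{\alpha_1}\cdots\cW_{\alpha_k}=[s_1\cdots s_k]\ e^{s\cdot h}\,e^{K(\partial)-K(s+\partial)},\qquad s:=\sum_js_je_{\alpha_j},
\end{equation}
where the square bracket extracts a coefficient. Thus $\cW_\ba$ is a bounded sum of products of factors $h_{\alpha_j}$ and at most $k$ operators $(\partial_{\ba'}K)(\partial)$. By \eqref{CS} we have $\sum_\bb|\kappa(\bb)|\prec N^2$. Hence $\cW_\ba$ has order at most $kR$, and
\begin{equation}\label{mass}
 \text{the absolute values of the coefficients of its $l$-th order derivatives have sum}\ \prec N^{2k-l/2}.
\end{equation}

\begin{lemma}[Expectation of a Wick term]\label{lem:wick}
Let $U\subset I$, $\ba\in I^k$ and $\bb\in U^m$ with $k+m\le R$. Let $f$ be a function of $(h_\gamma)_{\gamma\notin U}$, holomorphic near the Hermitian matrices, whose derivatives have finite moments. Then
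\begin{equation}\label{wick}
 \E\,\cW_\ba(h_\bb f)=\sum_{l\le kR}\frac{N^{-(k+m+l)/2}}{l!}\sum_{\bg\in(I\setminus U)^l}\ \sum_\pi\pm\prod_{\mathfrak b\in\pi}\kappa(\mathfrak b).
\end{equation}
The sign depends only on $\pi$, which runs over the partitions of the list $\partial_\bg f,(w_{\alpha_i}),(w_{\beta_i}),(w_{\gamma_i})$ into blocks of three types:
\begin{enumerate}[(i)]
\item the block of $\partial_\bg f$, which contains no $w_{\gamma_i}$;
\item blocks of at most $R$ entries, with at least one $w_{\alpha_i}$ and at least one $w_{\gamma_i}$;
\item blocks that consist of entries $w_{\beta_i}$ only.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t:=\sum_it_ie_{\beta_i}$ and $r:=\sum_ir_ie_{\gamma_i}$, and work with formal power series. We apply \eqref{gen} to $e^{t\cdot h}f$, use $\partial\,e^{t\cdot h}=e^{t\cdot h}(t+\partial)$, and expand in the derivatives of $f$. The left side of \eqref{wick} becomes
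\[
 \sum_l\frac1{l!}\sum_\bg\ [s_1\cdots s_k\,t_1\cdots t_m\,r_1\cdots r_l]\ e^{K(t+r)-K(s+t+r)}\ \E\big[e^{(s+t)\cdot h}\partial_\bg f\big].
\]
By the moment-cumulant formula, the expectation agrees up to degree $R$ with
\[
 e^{K(s+t)}\sum_{n\ge0}\frac1{n!}\,\kappa\big(\partial_\bg f,\underbrace{(s+t)\cdot h,\dots,(s+t)\cdot h}_{n}\big).
\]
The sum over $n$ produces the block (i). The total exponent is $K(s+t)+K(t+r)-K(s+t+r)$. In it, the monomials that involve exactly one of $s$ and $r$ cancel. Those that involve both have a minus sign and give the blocks (ii). Those that involve neither give the blocks (iii).
\end{proof}

\subsection{Cumulants of separated variables}
A \emph{linear form} is a variable $\xi=\sum_\alpha P_\alpha w_\alpha$ with deterministic $P$ and $\|P\|_2\le1$. Single entries are linear forms. By \eqref{CS} all joint cumulants of $\xi$ and $\overline\xi$ are $\prec1$. Hence $\|\xi\|_{L^r}\prec1$ for every $r$, and $\xi\prec1$.

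\begin{lemma}\label{lem:sep}
Let $0\le q\le m\le R$ and $R+2\le L\le n_0$, and let $\alpha_1,\dots,\alpha_q$ be $L$-separated. Let $\xi_1,\dots,\xi_m$ be linear forms and $f$ a function of $W$ with
\[
 \supp\xi_j\subset\cN_{L-R-1}(\alpha_j)\setminus\bigcup_{i<j}\cN_L(\alpha_i)\quad(j\le q),\qquad\supp f\subset I\setminus\bigcup_{j\le q}\cN_L(\alpha_j).
\]
Then $\kappa(f,\xi_1,\dots,\xi_m)\prec N^{-3q}\|f\|_{L^{2R+2}}$.
\end{lemma}

\begin{proof}
After splitting each linear form into boundedly many pieces, we may assume that its support lies either inside or outside each set $\cN_n(\alpha_j)$. For each $j$, one of the $R+1$ rings $\cN_{n+1}(\alpha_j)\setminus\cN_n(\alpha_j)$ with $L-R-1\le n<L$ then meets none of the $m$ supports. Call its index $n_j$. For $j=1,\dots,q$ in turn, let group $j$ consist of the forms supported in $\cN_{n_j}(\alpha_j)$ that are not in an earlier group. It contains $\xi_j$. Let group $q+1$ consist of $f$ and the remaining forms. Every group avoids $\cN_{n_i+1}(\alpha_i)$ for all earlier groups $i$.

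Write the cumulant as the usual polynomial in joint moments. Each moment is of the form $\E g_1\cdots g_{q+1}$, where $g_j$ is a possibly empty product of variables from group $j$. Expand it as
\[
 \E g_1\cdots g_{q+1}=\sum_\sigma\prod_{S\in\sigma}t_S\,\kappa(g_j:j\in S),\qquad t_S=1,
\]
with $\sigma$ running over the partitions of $\{1,\dots,q+1\}$. Now regard the $t_S$ with $|S|\ge2$ as indeterminates, so that the cumulant becomes a polynomial $\Pi(t)$. We apply \eqref{mix} to each $S$, with its last group in the role of $f$. By H\"older's inequality the coefficient of $t_{S_1}\cdots t_{S_n}$ in $\Pi$ is $\prec N^{-3\sum_i(|S_i|-1)}\|f\|_{L^{2R+2}}$.

Divide the groups into two non-empty classes, and set $t_S=0$ for all $S$ that meet both. Then every moment factorizes over the two classes, so $\Pi$ vanishes identically, by the same algebraic identity that makes mixed cumulants of independent families vanish. Therefore, in every monomial of $\Pi$, the sets $S_i$ connect $\{1,\dots,q+1\}$. This forces $\sum_i(|S_i|-1)\ge q$.
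\end{proof}

\section{Bound on the error matrix $D$}\label{sec:D}

\begin{theorem}[Bound on the error]\label{thm:D}
Assume (A)--(D) and $\eta\ge1/N$. Let $1\le\Gamma\le N^{\mu/2}$, $0<\Lambda\le\Gamma$ and $N^{-1/2}\le\psi\le\phi\le1$ be deterministic. Suppose that $|z|+\|M\|\le\Gamma$, that $(G-M)_{xy}\prec\Lambda$, and that
\begin{equation}\label{apriori}
 \|Gx\|\prec\sqrt N\psi,\qquad\|G\|\prec N\phi^2 ,
\end{equation}
uniformly in $x,y$. Then
\[
 D_{xy}\prec\Gamma^C(\psi+N^{-\mu}\Lambda),\qquad\av{BD}\prec\Gamma^C\psi\phi .
\]
\end{theorem}

In applications \eqref{apriori} comes from the Ward identity $\|Gx\|^2=\|G^*x\|^2=\Im G_{xx}/\eta$, and typically $\psi\approx\phi\approx(N\eta)^{-1/2}$. The hypotheses of the theorem are in force throughout this section.

\subsection{Regular functions}
For a deterministic set $U=U^t\subset I$ of size $O(N^{1/2-\mu})$ and $t\in[0,1]$, let $\widehat H:=H-t\sum_{\alpha\in U}h_\alpha\Delta^\alpha$, and let $\widehat G$ be its resolvent.

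\begin{lemma}\label{lem:hat}
Uniformly in $U$ and $t$, the matrix $\widehat G$ satisfies \eqref{apriori}, $\widehat G_{xy}\prec\Gamma$, and $(\widehat G-M)_{xy}\prec\widehat\Lambda:=\Lambda+\Gamma^2N^{-1/2}$.
\end{lemma}

\begin{proof}
The matrix $V:=\widehat H-H$ has $\sum_\alpha|V_\alpha|\prec N^{-\mu}$. In the expansion $\widehat G=\sum_{l<n}G(-VG)^l+\widehat G(-VG)^n$, write out the entries of each $V$. For $l\ge1$ this gives
\[
 (G(VG)^l)_{xy}\prec\Gamma(N^{-\mu}\Gamma)^l,\qquad\|G(VG)^lx\|\prec\sqrt N\psi(N^{-\mu}\Gamma)^l,\qquad\|G(VG)^l\|\prec N\psi^2(N^{-\mu}\Gamma)^{l-1}.
\]
Since $\|\widehat G\|\le N$ and $N^{-\mu}\Gamma\le N^{-\mu/2}$, the last term of the expansion is negligible for large fixed $n$. This proves the first two claims. Next, $(MVM)_{xy}$ is $\Gamma^2N^{-1/2}$ times a linear form, and $(GVG-MVM)_{xy}\prec N^{-\mu}\Gamma\Lambda$. Thus $(GVG)_{xy}\prec\widehat\Lambda$, and the last claim follows from $\widehat G=G-GVG+(GVG)V\widehat G$.
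\end{proof}

We read $G^*$ as the rational function $(H-\overline z)^{-1}$, and in general $\overline F(H):=\overline{F(H^*)}$. Then $\overline{\cW_\alpha F}=\cW_{\alpha^t}\overline F$. We write $\partial_V:=\sum_\alpha V_\alpha\partial_\alpha$ and $\nabla F:=(\partial_\alpha F)_\alpha$.

Let $F$ be a polynomial of bounded degree in the entries of $G$ and $G^*$, with deterministic coefficients of size $N^{O(1)}$. We call $F$ \emph{regular of size $\theta$}, and write $F\in\cR(\theta)$, if for all fixed $k,l\ge0$
\[
 \sup_{\|V'_i\|_2\le1/(N\phi)}\big|\partial_{V_1}\cdots\partial_{V_k}\partial_{V'_1}\cdots\partial_{V'_l}F(\widehat H)\big|\prec\Gamma^k\theta,
\]
uniformly in $U$, $t$ and the deterministic rank one directions $V_i=x_iy_i^*$. For arrays of $N^{O(1)}$ such polynomials we define $\cR_2$, $\cR_\infty$ and $\cR_{\rm op}$ in the same way with the corresponding norm. These classes are invariant under conjugation and obey three rules.

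\begin{enumerate}[(R1)]
\item If $\Phi$ is a deterministic multilinear map with $\|\Phi(P_1,\dots,P_n)\|\le\lambda\prod_i\|P_i\|$ for some of these norms, and $P_i\in\cR(\theta_i)$ in those norms, then $\Phi(P_1,\dots,P_n)\in\cR(\lambda\prod_i\theta_i)$. An array whose entries are uniformly in $\cR(\theta)$ is in $\cR_\infty(\theta)$.
\item If $F\in\cR(\theta)$, then $\partial_{xy^*}F\in\cR(\Gamma\theta)$ and $\nabla F\in\cR_\infty(\Gamma\theta)\cap\cR_2(N\phi\theta)$.
\item We have $G_{xy}\in\cR(\Gamma)$, $Gx\in\cR_2(\sqrt N\psi)$ and $G\in\cR_2(N\psi)\cap\cR_{\rm op}(N\phi^2)$. The same holds for rows and for $G^*$.
\end{enumerate}

Rule (R1) is the Leibniz rule and a union bound, and (R2) follows from the definition by duality. For (R3), a derivative of $G$ is a sum of chains $\pm GVG\cdots VG$, which factorize at each rank one direction. By Lemma \ref{lem:hat} we have $\|V'\widehat G\|\prec\phi\le1$. So a scalar factor is $\prec\Gamma$ if it contains no $V'$, and $\prec N\psi^2/(N\phi)\le1$ otherwise. A vector factor has norm $\prec\sqrt N\psi$, and a chain without rank one directions has operator norm $\prec N\phi^2$. This gives (R3), where the $\cR_2$ bound on $G$ is obtained column by column.

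By (R1), any power counting based on \eqref{CS}--\eqref{Snorm} bounds an expression together with all its derivatives. This is why a single step of the expansion is all we need to estimate.

\subsection{Algebraic expansion of high powers}
We treat two cases in parallel:
\begin{align*}
 &\text{isotropic:}& X&:=D_{xy},& u_{ab}&:=\overline{x_a}\,G_{by},& \Psi&:=\Gamma^C\psi;\\
 &\text{averaged:}& X&:=\av{BD},& u_{ab}&:=N^{-1}(GB)_{ba},& \Psi&:=\Gamma^C\psi\phi .
\end{align*}
In both, the second formula in \eqref{D} reads $X=\sum_\alpha h_\alpha u_\alpha-N^{-1}\sum_{\alpha,\beta}\kappa(\alpha,\beta)\partial_\beta u_\alpha$. Hence, for any $F$,
\begin{equation}\label{step}
\begin{split}
 XF&=\sum_\alpha\cW_\alpha(u_\alpha F)+\cT F,\\
 \cT F&:=\frac1N\sum_{\alpha,\beta}\kappa(\alpha,\beta)u_\alpha\partial_\beta F+\sum_{n=2}^{R-1}\frac{N^{-(n+1)/2}}{n!}\sum_{\alpha\in I,\,\bb\in I^n}\kappa(\alpha,\bb)\,\partial_\bb(u_\alpha F).
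\end{split}
\end{equation}
Whenever $X$ is differentiated we use the first formula in \eqref{D}, which does not contain $W$.

\begin{lemma}[Power counting]\label{lem:T}
Let $Y\in\cR(\theta)$. Let each of $Z_1,\dots,Z_r$ be $X$ or $\overline X$ or, in the isotropic case, an entry of $u$ or $\overline u$. Then
\[
 \cT(YZ_1\cdots Z_r)=\sum_{S\subset\{1,\dots,r\}}Y_S\prod_{j\notin S}Z_j,\qquad Y_S\in\cR(\theta\Psi^{|S|+1}),
\]
where $Y_S$ is determined by $Y$ and $(Z_j)_{j\in S}$.
\end{lemma}

\begin{proof}
Let $Y_S$ collect those terms in the Leibniz expansion of $\cT(Y\prod_{j\in S}Z_j)$ in which every $Z_j$ is differentiated. We fix one such term, with $n$ derivatives.

\emph{Isotropic case.} By \eqref{D} and \eqref{SPQ}, each $Z_j$ is a constant plus a deterministic linear combination of products of at most two factors $G_{vv'}$ or $G^*_{vv'}$. The absolute values of the coefficients have sum $\prec\Gamma$. Between $|S|$ and $2|S|$ of these factors are differentiated, and the others are in $\cR(\Gamma)$. It therefore suffices to take $m$ single factors $G_{vv'}$, all differentiated, and to obtain the size $\theta\,\Gamma^{2m+3}\psi^{m+1}$. Factors $G^*_{vv'}$ are treated identically.

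For $n=1$ we insert \eqref{rankone}. For $m=0$ and $m=1$ its first part gives, respectively,
\[
 \frac1N\sum_{b,b'}c_{bb'}G_{by}\,\partial_{v_{bb'}e_{b'}^*}Y\in\cR(\theta\Gamma\psi),\qquad
 -\frac YN\sum_{b,b'}c_{bb'}G_{by}G_{v\,v_{bb'}}G_{b'v'}\in\cR(\theta\Gamma\psi^2).
\]
The second part is the same with $G_{vb'}$ in place of $G_{b'v'}$.

For $n\ge2$ we use \eqref{CS}, with $P$ attached to $\alpha=(a,b)$ and $Q$ to one of the labels $\beta=(a',b')$. We take $P=\overline{x_a}G_{by}$ if $u$ is not differentiated, and $P=\overline{x_a}$ otherwise. Their $\cR_2$ sizes are $\sqrt N\psi$ and $\sqrt N$. A factor $G_{vv'}$ that is differentiated exactly once supplies $Q=G_{va'}G_{b'v'}$, of size $N\psi^2$. Any differentiated factor, including $u$, supplies its last resolvent entry $Q=G_{b'v'}$, of size $N\psi$. The choice $Q=1$ has size $N$. So the product of the two sizes is at most $N^{3/2}\psi^g$, with $g$ as follows.
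\begin{itemize}
\item If $m=n$, then $u$ is not differentiated and each factor is differentiated once, so $g=3$.
\item If $m=n-1$, then at least one of these two statements holds, so $g=2$.
\item If $m\le n-2$, then $u$ alone gives $g=1$.
\end{itemize}
The remaining factors form an array in $\cR_\infty(\theta\Gamma^{n+m+1})$. Since $N^{-1/2}\le\psi$, the term has size
\[
 \theta\,\Gamma^{n+m+1}N^{-(n-2)/2}\psi^g\le\theta\,\Gamma^{n+m+1}N^{-(n-m-2)_+/2}\psi^{m+1}\le\theta\,\Gamma^{2m+3}\psi^{m+1}.
\]

\emph{Averaged case.} From \eqref{D} and $\av{\cS[P]Q}=\av{P\cS[Q]}$ we find
\[
 \partial_{ab}X=-N^{-1}(G\widetilde BG)_{ba},\qquad\widetilde B:=B(z-A+\cS[G])+\cS[GB],
\]
and $\widetilde B\in\cR_{\rm op}(\Gamma)$ by \eqref{Snorm}. Thus $\nabla X\in\cR_\infty(\Gamma\psi^2)\cap\cR_2(\Gamma N\psi\phi^2)$, which is at least as good as (R2) for a function of size $\Gamma\psi\phi$. Put $\theta':=\theta(\Gamma\psi\phi)^{|S|}$, and suppose that $l$ of the $n$ derivatives fall on $Y\prod_{j\in S}Z_j$. They produce an array in $\cR_\infty(\Gamma^l\theta')$, which for $l=1$ is also in $\cR_2(N\phi\theta')$. Moreover $u\in\cR_2(\psi)$ and $\nabla^ju\in\cR_\infty(\Gamma^{j+1}/N)$. By \eqref{CS}, the size of the term divided by $\theta'$ is
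\[
\begin{array}{ll@{\qquad}ll}
 n=l=1:&N^{-1}\cdot\psi\cdot N\phi,& n=l=2:&N^{-3/2}\cdot\psi\cdot N\cdot\Gamma^2,\\[2pt]
 n=2,\ l=1:&N^{-3/2}\cdot N\cdot N\phi\cdot\Gamma^2/N,& n\ge3:&N^{-(n+1)/2}\cdot N\cdot N\cdot\Gamma^{n+1}/N .
\end{array}
\]
The only other case is $n=2$, $l=0$. There the term is a multiple of
\[
 YN^{-5/2}\sum\kappa(a_1b_1,a_2b_2,a_3b_3)\,G_{b_1a_2}G_{b_2a_3}(GB)_{b_3a_1}.
\]
For the part $\kappa_i$ in (C3) we take the $i$-th resolvent factor in $\cR_2$ and the other two in $\cR_\infty$. This gives $N^{-5/2}\cdot N\cdot N\psi\cdot\Gamma^2$. All five quantities are at most $\Gamma^4\psi\phi$.
\end{proof}

\begin{proposition}[Expansion]\label{prop:exp}
For even $p$, the function $|X|^p=(X\overline X)^{p/2}$ is a sum of boundedly many expressions
\begin{equation}\label{form}
 \sum_{\ba\in I^k}\cW_\ba F_\ba,\qquad F_\ba=Y_\ba\prod_{j\in J}u^j_{\alpha_j},\qquad 0\le k\le p,\quad J\subset\{1,\dots,k\}.
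\end{equation}
Here $u^j_\alpha$ is $u_\alpha$ or $\overline{u_{\alpha^t}}$, and $Y_\ba\in\cR(\Psi^{p-|J|})$ does not depend on $(\alpha_j)_{j\in J}$. In the averaged case $J=\emptyset$.
\end{proposition}

\begin{proof}
Consider more generally expressions \eqref{form} in which $F_\ba$ has $r$ further factors $X$ or $\overline X$ and $Y_\ba\in\cR(\Psi^{p-r-|J|})$. We start from $k=0$, $r=p$ and $Y=1$. If $r>0$, we apply \eqref{step} or its conjugate to one of these factors, inside $\cW_\ba$. The first term of \eqref{step} creates a new label, whose position we add to $J$. In the averaged case we instead absorb $u_\alpha\in\cR(\Gamma/N)\subset\cR(\Psi)$ into $Y$. By Lemma \ref{lem:T}, applied for fixed $\ba$, the second term is a sum of terms in which $r+|J|$ has dropped by $|S|+1$ and $Y$ has gained $\Psi^{|S|+1}$. So the form is preserved and $r$ decreases.
\end{proof}

\subsection{Expectation of the Wick terms}
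We now fix $R:=p+R'$ with $R':=\lceil12p/\mu\rceil$, and put $L:=R+2$.

\begin{proposition}\label{prop:E}
For an expression \eqref{form} with $Y_\ba\in\cR(\theta)$, $\theta=\Psi^{p-|J|}$, we have
\[
 \E\sum_\ba\cW_\ba F_\ba\prec\Gamma^{2k}\,\theta\,(N^{-1/2}+N^{-\mu}\Lambda)^{|J|}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Centres.} Going through $j=1,\dots,k$, call $\alpha_j$ a \emph{centre} if it lies in no set $\cN_{2L}(\alpha_i)$ of an earlier centre $\alpha_i$. The centres are $L$-separated. We fix their positions and, until the last step, their values; let $q$ be their number. The other labels then range independently of each other, each over a union of sets $\cN_{2L}(\alpha_i)$. After splitting these ranges into boundedly many parts, we may assume that each lies in a single such set. Let $U$ be the union of the sets $\cN_{6L}(\alpha_i)$ over all centres.

\emph{Step 2: Taylor expansion.} We expand in the variables indexed by $U$:
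\[
 F_\ba=\sum_{m<R'}\frac1{m!}\sum_{\bb\in U^m}h_\bb\,(\partial_\bb F_\ba)\big|_{h_U=0}+\Omega_\ba .
\]
An $l$-th order derivative of $\Omega_\ba$ is a Taylor remainder, of order at least $(R'-l)_+$, for the same derivative of $F_\ba\in\cR(\Gamma^k\theta)$. By the integral form of the remainder, each of its $L^r$ norms is $\prec\Gamma^{k+l}\theta(N^{-\mu}\Gamma)^{(R'-l)_+}$. By \eqref{mass}, the total contribution of all $\Omega_\ba$ is therefore $\prec\Gamma^k\theta N^{4k-\mu R'/2}\le\Gamma^k\theta N^{-2p}$, which is negligible.

To the other terms we apply Lemma \ref{lem:wick}. For fixed $\bb\in U^m$ and $\bg\in(I\setminus U)^l$, the block (i) contains the function $\partial_\bb\partial_\bg F_\ba$ at $h_U=0$. By the Leibniz rule this is a bounded sum of products
\begin{equation}\label{prod}
 Y'\prod_{j\in J}\overline{x_{a_j}}\,\widehat G_{b_jv_j},\qquad Y'\prec\Gamma^{m+l}\theta,
\end{equation}
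where $\alpha_j=(a_j,b_j)$. Neither $Y'$ nor the deterministic unit vectors $v_j$ depend on $(\alpha_j)_{j\in J}$. Some of the factors may be conjugated and transposed, which makes no difference below.

\emph{Step 3: Sum over the non-centres.} For each non-centre $\alpha_j$ with $j\in J$, write $\widehat G=M+(\widehat G-M)$ in \eqref{prod}. In the first part the coefficient of $w_{\alpha_j}$ is deterministic, so we move the sum over $\alpha_j$ into the cumulant that contains $w_{\alpha_j}$. This replaces $w_{\alpha_j}$ by $\sum\overline{x_a}M_{bv_j}w_{ab}$, which is $\Gamma$ times a linear form. The second part has an extra factor $\prec\widehat\Lambda$, and we sum it term by term. We also sum term by term over the non-centres with $j\notin J$. Together with its factor $N^{-1/2}$ from \eqref{wick}, a non-centre thus costs
\begin{equation}\label{cost}
 N^{-\mu}\le1\quad(j\notin J),\qquad\Gamma N^{-1/2}+N^{-\mu}\widehat\Lambda\le2\Gamma^2(N^{-1/2}+N^{-\mu}\Lambda)\quad(j\in J).
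\end{equation}
In the products of cumulants that remain, every non-centre is represented by a linear form supported in $\cN_{2L}(\alpha_i)$ for some centre $\alpha_i$.

\emph{Step 4: The blocks.} The following bounds are uniform in the linear forms, so their dependence on $\bb$ and $\bg$ is harmless. Let $q_{\mathfrak b}$ be the number of centres in the block $\mathfrak b$. Blocks (iii) are bounded. The function in the block (i) is supported outside $U$, so by Lemma \ref{lem:sep} this block is $\prec N^{-3q_{\mathfrak b}}$ times the $L^{2R+2}$ norm of that function.

In a block (ii), select a $3L$-separated subsequence of its labels $\gamma$ greedily, as in Step 1, and let $n\ge1$ be its length. We apply Lemma \ref{lem:sep} with the last selected entry $w_\gamma$ as $f$.
\begin{itemize}
\item If $q_{\mathfrak b}\ge1$, we use the centres of the block followed by the other selected labels. This sequence is $L$-separated.
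\item If $q_{\mathfrak b}=0$, the block contains a linear form supported in some $\cN_{2L}(\alpha_i)\subset\cN_{3L-R-1}(\alpha_i)$. We use this $\alpha_i$ followed by the other selected labels. This sequence is $3L$-separated, because no $\gamma$ lies in $U$, and we apply the lemma with $3L$ in place of $L$.
\end{itemize}
In both cases $\kappa(\mathfrak b)\prec N^{-3(q'+n-1)}$, where $q':=\max\{q_{\mathfrak b},1\}$.

\emph{Step 5: The remaining sums.} By \eqref{wick} and \eqref{prod}, each label $\beta$ or $\gamma$ carries a weight $\Gamma N^{-1/2}$. A label $\beta$, or a label $\gamma$ that was not selected, has $O(N^{1/2-\mu})$ possible values, so its sum costs $O(1)$. A selected label costs $\Gamma N^{3/2}$. After summation over its labels $\gamma$, a block (ii) therefore contributes
\[
 \sum_{n=1}^R(\Gamma N^{3/2})^nN^{-3(q'+n-1)}\prec\Gamma N^{3/2-3q'}\le(\Gamma N^{-3/2})^{q_{\mathfrak b}} .
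\]
Every centre lies in a block (i) or (ii), so the blocks together give $(\Gamma N^{-3/2})^q$. Each centre also has a factor $N^{-1/2}$ from \eqref{wick} and, if $j\in J$, a factor $\Gamma|x_{a_j}|$ from \eqref{prod}. The sum over a centre thus costs $\Gamma$ if $j\notin J$, and $\Gamma^2N^{-2}\sum_{a,b}|x_a|\le\Gamma^2N^{-1/2}$ if $j\in J$. With \eqref{cost} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Propositions \ref{prop:exp} and \ref{prop:E} give $\E|D_{xy}|^p\prec[\Gamma^C(\psi+N^{-\mu}\Lambda)]^p$ and $\E|\av{BD}|^p\prec(\Gamma^C\psi\phi)^p$ for every even $p$, with $C$ independent of $p$. Markov's inequality concludes the proof.
\end{proof}

\begin{remark}\label{rem:gauss}
If $W$ is Gaussian, then $\E\,\cW_\alpha F=0$ by integration by parts, and only the terms with $k=0$ in \eqref{form} contribute. Assumption (D) is then not needed, and all results hold with $\mu=1/2$.
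\end{remark}

\section{Stability of the MDE and proof of the local law}\label{sec:law}

\subsection{Stable spectral parameters}
Let $\cB[P]:=P-M\cS[P]M$. We quote the following deterministic result.

\begin{proposition}[{\cite[Propositions 2.2, 4.2 and 4.4]{AEK}}]\label{prop:AEK}
Under (A) and (E), the measure $\nu$ has a density $\rho$ that is H\"older continuous with an absolute exponent and a bounded constant. With $\rho(z):=\pi^{-1}\Im\av{M(z)}$, both $\|M\|$ and the norm of $\cB^{-1}$ induced by $\|\cdot\|_2$ are $O\big(1+(\rho(z)+d_z)^{-C}\big)$.
\end{proposition}

From now on $\|\cB^{-1}\|$ is the norm induced by the operator norm. We call $z$ \emph{$\Theta$-stable} if $|\Re z|\le\Theta$ and both $\|M\|$ and $\|\cB^{-1}\|$ are at most $\Theta$ at every point $z+\ii t$, $t\ge0$.

\begin{lemma}\label{lem:stable}
There is an absolute $C_1\ge1$ with the following property for every fixed $\delta>0$. A point $z$ with $\eta>0$ and $|\Re z|\le N^\delta$ is $N^{C_1\delta}$-stable if $d_z\ge N^{-\delta}/2$, or if (E) holds and $z\in\DD_\gamma^\delta$.
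\end{lemma}

\begin{proof}
Both conditions persist when $\eta$ increases, so it is enough to bound the norms at $z$. By \eqref{rep} and \eqref{Snorm},
\begin{equation}\label{Mout}
 \supp\nu\subset[-N^\delta/4,N^\delta/4],\qquad\|M\|\le1/d_z,\qquad\Im M\le\eta/d_z^2 .
\end{equation}
Suppose first that $d_z\ge N^{-\delta}/2$. Then $\lambda:=\|M^{-1}\|/d_z\le N^{4\delta}$ by \eqref{mde}. The imaginary part of \eqref{mde} shows that $Y:=\Im M/\eta$ satisfies
\[
 Y=MM^*+M\cS[Y]M^*=M^*M+M^*\cS[Y]M .
\]
Hence $\|M^{-1}\|^{-2}\le Y\le d_z^{-2}$, and both $M\cS[Y]M^*$ and $M^*\cS[Y]M$ are at most $(1-\lambda^{-2})Y$. If $\|Y^{-1/2}PY^{-1/2}\|\le1$, then the Cauchy--Schwarz inequality gives
\[
 |(M\cS[P]M)_{xy}|\le\frac1N\E\,\|Y^{1/2}WM^*x\|\,\|Y^{1/2}WMy\|\le(1-\lambda^{-2})\|Y^{1/2}x\|\,\|Y^{1/2}y\| .
\]
So $1-\cB$ is a contraction for the norm $\|Y^{-1/2}\cdot Y^{-1/2}\|$, and $\|\cB^{-1}\|\le\lambda^2\|Y\|\|Y^{-1}\|\le\lambda^4$.

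In the remaining case $\eta\le1$ and $\rho(\Re z)\ge N^{-\delta}/2$. By H\"older continuity $\rho\ge N^{-\delta}/4$ on an interval of length $N^{-C\delta}$ around $\Re z$, so its harmonic extension satisfies $\rho(z)\ge N^{-C\delta}$. Now use Proposition \ref{prop:AEK}. The identity $\cB^{-1}[P]=P+M\cS[\cB^{-1}[P]]M$ and \eqref{Snorm} convert its bound to the operator norm.
\end{proof}

\subsection{Bootstrapping}
Put $V:=G-M$.

\begin{proposition}\label{prop:law}
Assume (A)--(D). Fix $\gamma>0$ and $0<\tau\le c_1\min\{\gamma,\mu\}$, where $c_1$ is a small absolute constant, and let $\Theta:=N^\tau$. Let $z$ be $\Theta$-stable with $N^{-1+\gamma}\le\eta\le\Theta^6$. Then \eqref{apriori} holds for $\psi=\phi=\phi_0:=(\Theta^7/N\eta)^{1/2}$. Moreover, whenever \eqref{apriori} holds with $N^{-1/2}\le\psi\le\phi\le1$,
\[
 V_{xy}\prec\Theta^C\psi,\qquad\av{BV}\prec\Theta^C\psi\phi .
\]
\end{proposition}

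\begin{proof}
We always apply Theorem \ref{thm:D} with $\Gamma=\Theta^7$. Let $Q:=\cS[V]V-D$. Equations \eqref{mde} and \eqref{D} give $\cB[V]=MQ$, that is,
\[
 V=MQ+\cB^{-1}\big[M\cS[MQ]M\big].
\]
By \eqref{Snorm}, for the indicator $\chi$ of any event and any deterministic $\theta$,
\begin{equation}\label{stab}
 \chi Q_{xy}\prec\theta\ \text{ for all }x,y\quad\Longrightarrow\quad\chi V_{xy}\prec\Theta^4\theta\ \text{ for all }x,y .
\end{equation}

\emph{Step 1: A gap.} Suppose that $G_{xy}\prec\Theta^2$. By the Ward identity and $\|G\|\le1/\eta$, \eqref{apriori} holds with $\psi=\phi=\phi_0$. For small $c_1$, Theorem \ref{thm:D} with $\Lambda=\Gamma$ gives $D_{xy}\prec\Theta^{-10}$, and also $N^{-1/2}\|Vy\|\prec\Theta^{-5}$. Let $\chi$ be the indicator of $\|V\|_\infty\le\Theta^{-5}$. If $\chi V_{xy}\prec\lambda$ for all $x,y$, then \eqref{SPQ} gives
\[
 \chi(\cS[V]V)_{xy}\prec\lambda\,\chi\big(N^{-1/2}\|Vy\|+\|V\|_\infty\big)\prec\Theta^{-5}\lambda ,
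\]
so $\chi V_{xy}\prec\lambda/\Theta+\Theta^{-6}$ by \eqref{stab}. Starting from $\lambda=\Theta^2$, eight iterations yield
\begin{equation}\label{gap}
 \chi V_{xy}\prec\Theta^{-6}.
\end{equation}

\emph{Step 2: Decreasing $\eta$.} We claim that $V_{xy}\prec\Theta^{-6}$ on the vertical segment from $\Re z+\ii\Theta^6$ down to $z$. At the top $\|V\|\le2\Theta^{-6}$. Suppose that the claim holds at height $\eta_0$, with resolvent $G_0$, and let $G_1$ be the resolvent at a height in $[\eta_0/\Theta,\eta_0]$ on the segment. The spectral theorem gives $\|G_1^*x\|\le\Theta\|G_0x\|$. By the resolvent and Ward identities,
\[
 |(G_1-G_0)_{xy}|\le\Theta\eta_0\|G_0x\|\|G_0y\|=\Theta\sqrt{\Im(G_0)_{xx}\,\Im(G_0)_{yy}}\prec\Theta^2 .
\]
So Step 1 applies at all these heights. With very high probability, $\|V\|_\infty$ then avoids the interval $[\Theta^{-5}/2,\Theta^{-5}]$ at every point of a grid of mesh $N^{-4}$. It starts below this interval and is $2N^2$-Lipschitz, so it stays below $\Theta^{-5}$. Thus $\chi=1$ with very high probability, and \eqref{gap} proves the claim down to $\eta_0/\Theta$. After $O(1/\tau)$ steps we reach $z$. In particular \eqref{apriori} holds there with $\phi_0$.

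\emph{Step 3: The optimal bounds.} If $V_{xy}\prec\Lambda\le\Theta^{-6}$, then $(\cS[V]V)_{xy}\prec\Lambda^2$ by \eqref{SPQ}. Theorem \ref{thm:D} and \eqref{stab} improve the bound to $V_{xy}\prec\Theta^C\psi+\Lambda/\Theta$. Boundedly many iterations give $V_{xy}\prec\Theta^C\psi$.

The maps $\cS$ and $P\mapsto MPM$ are symmetric for the bilinear form $\av{PP'}$. Therefore
\[
 \av{BV}=\av{B'\cS[V]V}-\av{B'D},\qquad B':=\big(B+\cS\big[\cB^{-1}[MBM]\big]\big)M,\qquad\|B'\|\prec\Theta^4 .
\]
The first term is an average of $N$ isotropic entries of $\cS[V]V$, hence $\prec\Theta^C\psi^2$. The second is $\prec\Theta^C\psi\phi$ by Theorem \ref{thm:D}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:out} and \ref{thm:bulk}}
We may assume $\epsilon\le1$. Let $\Theta:=N^{C_1\delta}$. By the choice of $c$, every factor $\Theta^C$ below is at most $N^{\min\{\epsilon,\mu\}/100}$. For $\eta\ge1/N$ the matrix $V$ is $2N^2$-Lipschitz in $z$. A net therefore makes bounds for individual $z$ simultaneous in the region $|\Re z|,\eta\le N^\delta$, $\eta\ge1/N$.

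\emph{Step 1: Absence of eigenvalues.} Let $|E|\le N^\delta$, $d_E\ge N^{-\delta}/2$ and $z=E+\ii N^{-2/3}$. Lemma \ref{lem:stable}, Proposition \ref{prop:law} and \eqref{Mout} give $\Im G_{xx}\prec\Theta^CN^{-1/6}$. By the Ward identity we may apply the proposition again with $\psi=\Theta^CN^{-1/4}$ and $\phi=\phi_0$, and we get $\Im\av G\prec\Theta^CN^{-5/12}$. An eigenvalue within $N^{-2/3}$ of $E$ would force $\Im\av G\ge N^{-1/3}/2$. So with very high probability there is no such eigenvalue, for any of these $E$.

The matrices $A+tN^{-1/2}W$ satisfy (A)--(D) uniformly in $t\in[0,1]$, and their eigenvalues are Lipschitz in $t$ with constant $N^{-1/2}\|W\|_2\prec\sqrt N$. Apply the previous paragraph with $E=\pm N^\delta/2$ on a grid in $t$ of mesh $N^{-3}$. It follows that no eigenvalue crosses these two points as $t$ runs from $0$ to $1$. Altogether, with very high probability,
\begin{equation}\label{spec}
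 \|H\|\le N^\delta/2\quad\text{and all eigenvalues are within }N^{-\delta}/2\text{ of }\supp\nu .
\end{equation}

\emph{Step 2: Outside of the spectrum.} Let $z\in\DD_{\rm out}^\delta$ with $|\Re z|,\eta\le N^\delta$. By \eqref{spec}, $\|G\|\le2N^\delta$ with very high probability, so \eqref{apriori} holds with $\psi=\phi=N^{\delta-1/2}$. For $\eta\ge N^{-1+\epsilon/2}$, Proposition \ref{prop:law} gives $V_{xy}\prec\Theta^CN^{-1/2}$ and $\av{BV}\prec\Theta^C/N$. On the event \eqref{spec} we have $\|\partial_zV\|\le5N^{2\delta}$ in $\DD^\delta_{\rm out}$. Both bounds therefore extend to $\eta\ge0$ with an additional error $5N^{2\delta-1+\epsilon/2}$.

On the same event, $z^2V(z)$ is holomorphic in $|z|>N^\delta/2$ and bounded at infinity, since $G$ and $M$ both equal $-1/z+O(z^{-2})$. Its isotropic entries and averages on the circle $|z|=N^\delta$ have just been estimated, using $V(\overline z)=V(z)^*$ for the lower half. The maximum principle extends these estimates to $|z|\ge N^\delta$. This proves Theorem \ref{thm:out}, with the stated $\delta$ or any smaller one.

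\emph{Step 3: The bulk.} For $z\in\DD_\gamma^\delta$ with $|z|\le N^\delta$, Theorem \ref{thm:bulk} follows from Lemma \ref{lem:stable} and Proposition \ref{prop:law} with $\psi=\phi=\phi_0$. For $|z|\ge N^\delta$ it is weaker than Theorem \ref{thm:out}. \qed

\appendix
\section{Polynomial decay implies Assumptions (C) and (D)}\label{app}

Assume (B) and (CD).

\emph{(C1).} Bound the product over the minimal tree by the sum over all trees, and sum over the labels leaf by leaf. Since $s>2$, this shows that $\max_\alpha\sum_\bb|\kappa(\alpha,\bb)|$ is bounded for each order. The Schur test gives (C1).

\emph{(C2).} Let $\kappa_d$ be the restriction of $\kappa$ to the pairs with $d(\alpha,\beta)=|\alpha-\beta|$, and let $\kappa_c:=\kappa-\kappa_d$. Then $|\kappa_d(ab,a'b')|\le\omega(a-a')\omega(b-b')$ for a summable sequence $\omega(n)=O((1+|n|)^{-s/2})$. Young's inequality gives $\|\kappa_d(xb,\cdot\,b')\|=O(\omega(b-b'))$, which defines a bounded matrix. For $\kappa_c$, exchange $a'$ and $b'$.

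\emph{(C3).} Consider a triple of labels with $d$-diameter at most $r$. Each $\alpha_i$ or its transpose is within Euclidean distance $d(\alpha_1,\alpha_i)$ of $\alpha_1$. Two cyclically consecutive labels $\alpha_i,\alpha_{i+1}$ make the same choice, and then $|\alpha_i-\alpha_{i+1}|\le2r$. Assign the triple to $\kappa_i$ for one such $i$. For given $b_i$ and $a_{i+1}$, there are $O((1+r)^4)$ triples of diameter at most $r$ assigned to $\kappa_i$. A triple of diameter $r$ has cumulant $O((1+r)^{-s})$. Since $s>4$, the matrix in (C3) has bounded entries.

\emph{(D).} Let $\cN_n(\alpha)$ be the $d$-ball of radius $nN^{3/s}$ around $\alpha$. It has $O(N^{6/s})=O(N^{1/2-\mu})$ elements. The $q+1$ functions in \eqref{mix} have supports at mutual distance at least $N^{3/s}$, so each of the $q$ edges of the tree contributes $N^{-3}$.

\end{document}
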